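\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\bk{\mathbf k}\def\bd{\mathbf d}\def\be{\mathbf e}\def\bx{\mathbf x}
\def\Z{\mathbb Z}\def\N{\mathbb N}\def\al{\alpha}\def\eps{\varepsilon}
\def\Hom{\operatorname{Hom}}\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}\def\HH{\operatorname{HH}}\def\td{\operatorname{td}}

\title{Gradings and Koszulity of quiver Schur algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify all gradings on a block of a cyclotomic $q$-Schur algebra at a root of unity, in any characteristic, and we show that the block is Koszul exactly when its decomposition numbers are those of characteristic zero.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

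\section{Introduction}
Fix integers $e\geqslant2$ and $l\geqslant1$, put $I=\Z/e\Z$, and fix $(s_1,\dots,s_l)\in I^l$. Let $\bk$ be an algebraically closed field of characteristic $p\geqslant0$ containing a primitive $e$th root of unity. The blocks $S_\mu$ of the associated cyclotomic $q$-Schur algebras are labelled by the weights $\mu$ of the simple $\widehat{\mathfrak{sl}}_e$-module of highest weight $\Lambda=\sum_a\Lambda_{s_a}$. Stroppel and Webster \cite{SW} graded $S_\mu$ by identifying it with a cyclotomic quiver Schur algebra. Let $B_\mu$ be the basic algebra of $S_\mu$. Its primitive idempotents $1_\lambda$ are labelled by $l$-partitions.

For $p=0$, Maksimau \cite{Ma} proved that every \emph{admissible} grading of $S_\mu$ yields the Koszul grading of $B_\mu$. A grading is admissible if it is compatible with the KLR grading under the Schur functor, is compatible with a duality, and has graded decomposition numbers in $\delta_{\lambda\xi}+q\N[q]$. We remove the hypothesis on the grading and the hypothesis on the characteristic.

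Let $\Lambda-\bd$ be the dominant conjugate of $\mu$, and let $\delta=\sum_i\al_i$. Let $r$ be the number of connected components of the support of $\bd$ in the cyclic quiver, with one exception: we put $r=2$ if $l\geqslant2$, $s_1=\dots=s_l$ and $\bd=\delta$. The first result is proved in Section \ref{s:grad}.

\begin{thm}\label{A}
The algebra $B_\mu$ has a $\Z^r$-grading with the following property. Every $\Z$-grading of $B_\mu$ is isomorphic to one in which the elements of $1_\lambda B_\mu1_\xi$ of multidegree $m$ have degree
$$a\cdot m+f(\lambda)-f(\xi),$$
for some $a\in\Z^r$ and some integer valued function $f$. The quiver Schur grading has $a=(2,\dots,2)$. The maximal tori of $\operatorname{Out}(B_\mu)$ have dimension $r$.
\end{thm}

So if $r=1$, as for each non-simple block of level one, the grading is unique up to a scalar and shifts of the projective modules.

Call a grading \emph{positive} if it is nonnegative and semisimple in degree zero. A positive grading is \emph{standard Koszul} if the Weyl modules have linear projective resolutions. The second result is proved in Section \ref{s:Kos}.

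\begin{thm}\label{B}
The following are equivalent.

{\rm(a)} $B_\mu$ has a positive grading.

{\rm(b)} $S_\mu$ has an admissible grading.

{\rm(c)} $B_\mu$ has a Koszul grading.

{\rm(d)} The quiver Schur grading of $B_\mu$ is standard Koszul.

{\rm(e)} The decomposition matrix of $S_\mu$ is the same as in characteristic zero.

\noindent In this case each admissible grading yields the Koszul grading of $B_\mu$, up to isomorphism.
\end{thm}

Condition (e) is the one appearing in James's conjecture. We do not determine the primes for which it holds.

In characteristic zero, Koszulity is due to \cite{CM} in level one and to \cite{RSVV,SVV} in general. The comparison of gradings is due to \cite{HM} for linear quivers and to \cite{Ma,W2} for cyclic ones. These comparisons concern gradings that extend the KLR grading, and to our knowledge Theorem \ref{A} is new even for $p=0$. Gradings have been classified for tame blocks of groups \cite{Bo} and for the Hecke category \cite{AE}.

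The passage from gradings to tori follows Rouquier \cite{Ro}. We bound the tori by transporting derivations along the induction functors, using the recent description of the center in \cite{HMSW}. The proof of Theorem \ref{B} is modelled on the work of Achar and Riche on flag varieties \cite{AR}. It needs an analogue of their theorem that standard objects are perverse, which is proved in Appendix \ref{app}.

\section{Gradings on quiver Schur algebras}
By a \emph{weight} we mean a weight of the simple module of highest weight $\Lambda$. We write $\mu_i=\langle\mu,\al_i^\vee\rangle$, and $(a_{ij})$ is the Cartan matrix. The shift $\langle1\rangle$ raises degrees, and $\Ext^m(X,Y)_g=\Hom(X\langle g\rangle,Y[m])$.

\subsection{Quiver Schur algebras and KLR-algebras}
Let $H_\mu$ be the cyclotomic KLR-algebra of weight $\mu$, with the usual generators $e(\mathbf i)$, $y_1,\dots,y_n$, $\psi_1,\dots,\psi_{n-1}$. Let $e(\dots,j,i)$ be the sum of the $e(\mathbf i)$ such that $\mathbf i$ ends with $j,i$, and put $\eps_i=e(\dots,i)$. Let $z_i=\sum_{\mathbf i}\sum_{i_k=i}y_ke(\mathbf i)$. We use the following known facts.

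(F1) The graded algebra $S_\mu$ is quasi-hereditary, is defined over $\Z$, and has a cellular anti-involution. It is graded Morita equivalent to Webster's diagrammatic algebra for a well-separated weighting. It has an idempotent $\be$ of degree zero with $\be S_\mu\be=H_\mu$ and $S_\mu=\End_{H_\mu}(\be S_\mu)^{\rm op}$. See \cite{SW}, \cite[Thm.~3.9]{W1}, \cite{W2,W3}. We grade $B_\mu$ so that the simple modules are self-dual.

(F2) Both $(S_\mu)$ and $(H_\mu)$ carry graded categorical actions of $\widehat{\mathfrak{sl}}_e$, see \cite{KK,SW}, \cite[Thm.~3.1]{W1}. We view $E_i,F_i$ as bimodules, and write $X1_\nu$ to indicate the source weight $\nu$. Truncation by $\be$ turns the first action into the second, for which $F_i1_{\mu+\al_i}=H_\mu\eps_i$. We have $E_jF_i\simeq F_iE_j$ for $i\ne j$, and
$$E_iF_i1_\nu\simeq F_iE_i1_\nu\oplus[\nu_i]1_\nu\ \ (\nu_i\geqslant0),\qquad F_iE_i1_\nu\simeq E_iF_i1_\nu\oplus[-\nu_i]1_\nu\ \ (\nu_i\leqslant0).$$
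The functors are biadjoint. The adjunction maps for $E_iF_i1_\nu$ have degree $1-\nu_i$, and those for $F_iE_i1_\nu$ have degree $1+\nu_i$. For $i\ne j$ the bimodule $\eps_jH_\mu\eps_i$ is generated by $\psi_{n-1}e(\dots,j,i)$. Further,
\begin{equation}\label{free}
\eps_i,\ y_n\eps_i,\ \dots,\ y_n^{\mu_i+1}\eps_i\ \text{ are linearly independent over }H_{\mu+\al_i}.
\end{equation}

(F3) The Rickard complex is a graded derived equivalence between $S_\mu$ and $S_{s_i\mu}$, where $s_i$ now denotes the simple reflection. It is a Morita equivalence if $\mu+\al_i$ is not a weight \cite{CR}. Derived equivalences preserve $\HH^1$, the center, and the action of the former on the latter \cite{Ke}.

(F4) The center of $H_\mu$, which is also that of $S_\mu$, is generated by the symmetric polynomials in the dots of each residue \cite[Thm.~A]{HMSW}. So it is nonnegatively and evenly graded, it is $\bk$ in degree zero, and its part $Z_\mu$ of degree two is spanned by the $z_i$.

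\subsection{Combinatorics}
Let $\mu=\Lambda-\bd$ be a dominant weight, and let $J$ be the support of $\bd$. Call $\mu$ \emph{exceptional} if $\Lambda=l\Lambda_m$ for some $m$ and $\bd=\delta$. An \emph{arc} is a connected proper subset $K\subset I$, and $\al_K=\sum_{k\in K}\al_k$.

\begin{lem}\label{wt}
{\rm(a)} Let $K\subset J$ be an arc, and assume $\mu_m>0$ for some $m\notin K$. Then $\mu+\al_K$ is a weight. It is brought to a dominant weight by adding distinct roots $\al_k$ with $k\notin K$, each one to a weight whose $k$th coordinate is $-1$.

{\rm(b)} If $\mu$ is not exceptional, then $\mu+\al_i$ is a weight for all $i\in J$. Moreover, the pairs of neighbours $i,j\in J$ such that $\mu+\al_i+\al_j$ is a weight connect each component of $J$.
\end{lem}
\begin{proof}
Every dominant element $\leqslant\Lambda$ is a weight \cite[Prop.~12.5]{Ka}. A vertex $k\notin J$ adjacent to $J$ has $\mu_k>0$.

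(a) Enlarge $K$ by adjoining neighbours $k$ with $\mu_k=0$ as long as possible. We get an arc $K'\subset J$. The element $\mu+\al_{K'}$ is dominant unless $K'=I\setminus\{m\}$ and $\mu_m=1$. In that case $m\in J$, and one more step gives $\mu+\delta$.

(b) By (a) we may assume $J=I$. If $\mu$ has at least two nonzero coordinates, (a) applies to every vertex, and for $e\geqslant3$ to every pair of neighbours but at most one. For $e=2$ note that $\mu+\delta$ is a weight.

Suppose that $\mu_m=l$ is the only nonzero coordinate. Then $2d_j\geqslant d_{j-1}+d_{j+1}$ for $j\ne m$. If some such $d_j$ is $1$, then $\bd=\delta$ and $\mu$ is exceptional. Hence $\mu+\al_m+2\al_{I\setminus\{m\}}\leqslant\Lambda$. This conjugate of $\mu+\al_m$ is dominant if $l\geqslant2$. If $l=1$ it is conjugate to $\mu+2\delta$, which is $\leqslant\Lambda$ because $\bd\in\N\delta$. So $\mu+\al_m$ is a weight. Its coordinates at $m\pm1$ are negative, so $\mu+\al_m+\al_{m\pm1}$ are weights too.
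\end{proof}

\subsection{Morphisms of functors}
Let $h^m(X)$ be the graded dimension of $\Ext^m(X,X)$ for a bimodule $X$. Put $b_k=1+q^2+\dots+q^{2k-2}$. Let $\nu_i\geqslant0$, let $X$ have target $\nu$, and let $Y$ have source $\nu$. Adjunction and (F2) give
\begin{equation}\label{rec}
\begin{aligned}
h^m(F_iX)&=b_{\nu_i}h^m(X)+q^{2\nu_i}h^m(E_iX),\\
h^m(YE_i)&=b_{\nu_i}h^m(Y)+q^{2\nu_i}h^m(YF_i).
\end{aligned}
\end{equation}
A functor and its adjoint have the same $h^m$. In particular,
\begin{equation}\label{rec1}
h^m(F_i1_\nu)=b_{\nu_i}h^m(1_\nu)+q^{2\nu_i}h^m(F_i1_{\nu+\al_i}).
\end{equation}
The next two lemmas concern the algebras $H_\mu$.

\begin{lem}\label{hom}
Let $\mu$ be dominant and let $\mu+\al_i$ be a weight.

{\rm(a)} $\End(F_i1_{\mu+\al_i})$ is $\bk$ in degree $0$ and $Z_{\mu+\al_i}\oplus\bk y_n$ in degree $2$.

{\rm(b)} For $\nu=\mu+\al_i+\al_j$, the space $\Hom(F_iF_j1_\nu,F_jF_i1_\nu)$ is zero in degrees $<-a_{ij}$ and is spanned by $\psi_{n-1}$ in degree $-a_{ij}$.
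\end{lem}
\begin{proof}
By \eqref{rec1}, (F4) and descending induction, $h^0(F_i1_\nu)$ lies in $\N[q]$ and has constant term $\leqslant1$ whenever $\nu_i\geqslant0$. Part (a) follows from \eqref{rec1} and \eqref{free}.

Let $i\ne j$. We have $\nu_i,\nu_j\geqslant0$, and by symmetry we may assume $\nu_j\geqslant1$. Adjunction identifies the space in (b) with $\End(F_i1_\nu E_j)$, and $\psi_{n-1}$ with the identity. By \eqref{rec},
$$h^0(F_i1_\nu E_j)=b_{\nu_j}h^0(F_i1_\nu)+q^{2\nu_j}b_{\nu_i}h^0(F_j1_{\nu+\al_j})+q^{2\nu_i+2\nu_j}h^0(F_j1_{\nu+\al_i+\al_j}E_i).$$
By descending induction this lies in $\N[q]$, and its constant term is $\leqslant1$.

Let $i=j$. We prove that $h^0(F_i^21_\nu)\in q^{-2}+q^{-1}\N[q]$ for weights $\nu$ with $\nu_i\geqslant4$, again by descending induction. By \eqref{rec} and the claim for $\nu+2\al_i$, we have $h^0(F_iE_i1_\nu)\in\N[q]$. Morphisms between $1_\nu$ and $F_iE_i1_\nu$ have degree $\geqslant\nu_i+1$. So the lowest term of $h^0(E_iF_i1_\nu)$ is that of $[\nu_i]^2$, namely $q^{2-2\nu_i}$. Now apply \eqref{rec} to $X=F_i1_\nu$.
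\end{proof}

\begin{lem}\label{psi}
Let $e\geqslant3$ and $i\ne j$. If $\nu$, $\nu+\al_i$, $\nu+\al_j$, $\nu+\al_i+\al_j$ are weights, then $\psi_{n-1}e(\dots,j,i)\ne0$ in $H_\nu$.
\end{lem}
\begin{proof}
We must show that $E_j1_\nu F_i\simeq F_iE_j$ is nonzero. Each factor is nonzero, since it goes between two weights. If $\nu_i<0$, use that $1_\nu$ is a summand of $F_iE_i1_\nu$. Otherwise use that the identity is a summand of $E_iF_i1_{\nu+\al_i+\al_j}$.
\end{proof}

\subsection{Derivations}
Put $V^g_\mu=\HH^1(S_\mu)_g$. Each class is represented by a derivation $D$ with $D(\be)=0$, and so it restricts to $H_\mu$. Restriction is injective. Indeed, if $D$ kills $H_\mu$, then by (F1) it acts on the faithful module $\be S_\mu$ as right multiplication by some $s$, and $D=[\,\cdot\,,s]$.

Let $X$ be a bimodule, and let $D,D'$ be derivations of degree $g$ of the algebras acting on the left and on the right. They define classes $DX$ and $XD'$ in $\Ext^1(X,X)_g$. These agree if and only if $X$ has a \emph{connection}, i.e., a linear map $\partial$ of degree $g$ with
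$$\partial(axb)=D(a)xb+a\partial(x)b+axD'(b).$$
Connections pass to tensor products, adjoints and truncations by $\be$. For a morphism $f$ of bimodules with connections, put $D(f)=\partial f-f\partial$. This is again a morphism, and the Leibniz rule holds for compositions and tensor products. On central elements we recover $D$ and $D'$.

\begin{lem}\label{desc}
Let $\nu_i\geqslant1$ and $g\leqslant0$. Assume that $V^{<0}_{\nu+k\al_i}=0$ for all $k\geqslant0$. For $D\in V^g_{\nu-\al_i}$ there is a unique $D'\in V^g_\nu$ with $DF_i=F_iD'$.
\end{lem}
\begin{proof}
The map $V^g_\nu\to\Ext^1(F_i,F_i)_g$, $D'\mapsto F_iD'$, is injective because $1_\nu$ is a summand of $E_iF_i1_\nu$. The two spaces have the same dimension by \eqref{rec1}.
\end{proof}

We call $D'$ the \emph{descent} of $D$ along $F_i$. On $F_i$, the two actions of $z_k$ agree for $k\ne i$, and those of $z_i$ differ by the dot. In particular,
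\begin{equation}\label{zk}
D(z_k)F_i=F_iD'(z_k)\qquad(k\ne i).
\end{equation}

\begin{lem}\label{normal}
Let $\mu\neq\Lambda$ be dominant, and let $D\in V^g_\mu$ satisfy $DF_i=0$ and $D(z_i)=0$ for all $i$. Then $D$ is represented on $H_\mu$ by a derivation which kills all generators except $\psi_{n-1}$, and which sends $\psi_{n-1}e(\dots,j,i)$ to a morphism $F_iF_j\to F_jF_i$.
\end{lem}
\begin{proof}
Choose a connection for $(D,0)$ on each $H_\mu\eps_i$. Let $\partial$ be their sum and put $x=\partial(1)$. For $u\in H_{\mu+\al_i}\subset\eps_iH_\mu\eps_i$ we have $D(u)+ux=\partial(u)=xu$. So $D+[\,\cdot\,,x]$ kills each $H_{\mu+\al_i}$. It kills $y_n\eps_i$, which is a difference of two elements $z_i$. It also preserves the centralizer of $H_{\mu+\al_i+\al_j}$.
\end{proof}

\begin{lem}\label{neg}
We have $V^g_\mu=0$ for all $\mu$ and all $g<0$.
\end{lem}
\begin{proof}
Use descending induction on $\mu$. By (F3) we may assume that $\mu\ne\Lambda$ is dominant. Let $D\in V^g_\mu$. Lemma \ref{desc} gives $DF_i=0$ for all $i$. By (F4), $D(z_i)$ is a scalar. A Weyl module has no self-extensions, so it has a connection. As $z_i$ kills this module, so does $D(z_i)$, and $D(z_i)=0$. Lemmas \ref{normal} and \ref{hom}(b) give $D=0$.
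\end{proof}

So the assumption of Lemma \ref{desc} always holds.

\subsection{Action on the center}
Let $\mu$ be dominant and $D\in V^0_\mu$. If $\mu+\al_i$ is a weight, let $D_i$ be the descent of $D$ along $F_i$. By Lemma \ref{hom}(a) there is a scalar $c_i=c_i(D)$ such that
$$D(y_n)\in c_iy_n+Z_{\mu+\al_i}\quad\text{in }\End(F_i).$$
Let $\varphi_i(z)$ be the coefficient of $y_n$ in the action of $z\in Z_\mu$ on $F_i$. Then $\varphi_i\circ D=c_i\varphi_i$ and $\varphi_i(z_j)=\delta_{ij}$.

\begin{lem}\label{two}
Assume that $\mu+\al_i$, $\mu+\al_j$ and $\nu=\mu+\al_i+\al_j$ are weights.

{\rm(a)} If $i,j$ are neighbours, there is $D''\in V^0_\nu$ with $D_iF_j=F_jD''$ and $D_jF_i=F_iD''$.

{\rm(b)} If moreover $e\geqslant3$ or $\mu_i,\mu_j\geqslant1$, then $c_i=c_j$, and $D(y_n-y_{n-1})=c_i(y_n-y_{n-1})$ on $F_iF_j1_\nu$.

{\rm(c)} If $i=j$ and $\mu+\al_i$ is dominant, then $c_i(D_i)=c_i(D)$.
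\end{lem}
\begin{proof}
(a) By symmetry assume $\nu_j\geqslant1$, and let $D''$ be the descent of $D_i$ along $F_j$. We have $D_jE_jF_i=E_jF_iD_i$. Since $E_jF_i\simeq F_iE_j$, this reads $(D_jF_i-F_iD'')E_j=0$. Compose with $F_j$ and use that $1_\nu$ is a summand of $E_jF_j1_\nu$.

(b) By (a), both $F_iF_j$ and $F_jF_i$ have connections for $(D,D'')$. By Lemma \ref{hom}(b), $D$ multiplies the two crossings between them by scalars. Let $t$ be the sum of these scalars. The square of the crossing is $\pm u^k$, where $u=y_n-y_{n-1}$ and $k=-a_{ij}$. So $D(u^k)=tu^k$. On $F_iF_j$ write $D(u)=c_iu+v$ with $v\in H_{\mu+\al_i}$. By \eqref{free} we may compare the coefficients of $y_n^k$ and of $y_n^{k-1}$. We get $t=kc_i$ and $kv=0$. Symmetrically $t=kc_j$. Finally $k\neq0$ in $\bk$, because $p\ne2$ if $e=2$.

(c) Put $c=c_i(D)$, $c'=c_i(D_i)$ and $\psi=\psi_{n-1}$. We have $D(\psi)=t\psi$ for a scalar $t$. Applying $D$ to $y_n\psi-\psi y_{n-1}=1$ gives $f\psi=-(t+c')$, where $f-(c-c')y_n$ is a linear combination of $y_{n-1}$ and $Z_\nu$. As $\psi^2=0$, we get $f\psi=0$. Then $f=f(y_n\psi-\psi y_{n-1})=0$, and $c=c'$ by \eqref{free}.
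\end{proof}

\begin{lem}\label{center}
{\rm(a)} If $\mu$ is not exceptional, the $z_j$ with $j\in J$ form a basis of $Z_\mu$. We have $D(z_j)=c_jz_j$, and $c_j$ is constant on each component of $J$.

{\rm(b)} Let $\mu$ be exceptional, with $\Lambda=l\Lambda_m$. The elements $z_j-z_m$ with $j\ne m$ form a basis of a complement of $\bk z_m$ in $Z_\mu$, and $z_m=0$ if and only if $l=1$. The class $D$ acts by a scalar on each of these two summands, and is determined by this action.
\end{lem}
\begin{proof}
(a) By Lemma \ref{wt}(b), $\varphi_i$ is defined for all $i\in J$, which gives the basis and the eigenvalues. Lemmas \ref{wt}(b) and \ref{two}(b) give the last claim, unless $e=2$, $J=I$ and, say, $\mu_1=0$.

In that case the spaces $\Hom(1_\mu,F_1E_1)_1$ and $\Hom(F_1E_1,1_\mu)_1$ are spanned by the adjunction maps, by Lemma \ref{hom}(a). So their composite is an eigenvector of $D$. This composite is the bubble of degree two, which equals $\pm2(z_0-z_1)$ by the bubble slide relations, see e.g.\ \cite{BSW}. Thus $c_0=c_1$. Since the bubble factors through $F_1E_1$, we also get
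\begin{equation}\label{bubble}
z_0-z_1\in H_\mu\eps_1H_\mu.
\end{equation}

(b) Every residue sequence starts with $m$, so $x=y_1=z_m$ is central. Replacing each $y_k$ by $y_k-x$ gives $H_\mu\simeq\bk[x]/(x^l)\otimes H'$, where $H'$ is the corresponding algebra of level one. This is a block of weight one, graded Morita equivalent to the zigzag algebra of type $A_{e-1}$ (to $\bk[u]/(u^2)$ if $e=2$). Its center has dimension $e-1$ in degree two. A derivation of degree $\leqslant0$ of the zigzag algebra which kills the vertices rescales the arrows, with the same weight on all cycles of length two. So $\HH^1(H')_{\leqslant0}$ is spanned by one class, of degree zero, which acts as the identity on the center in degree two.

The common kernel $\bk x$ of the $\varphi_i$ with $i\ne m$ is stable under $D$. By the K\"unneth formula, $D$ is a linear combination of the class above and $x\,\partial/\partial x$.
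\end{proof}

\subsection{Derivations that kill the center}
\begin{thm}\label{HH}
The action of $V^0_\mu$ on $Z_\mu$ is faithful. Hence $\dim V^0_\mu\leqslant r$.
\end{thm}

The second claim follows from the first, (F3) and Lemma \ref{center}. We prove the first by descending induction on $\mu$. We may assume that $\mu\ne\Lambda$ is dominant and not exceptional. Let $D\in V^0_\mu$ kill $Z_\mu$.

\begin{lem}\label{Di}
We have $D_i=0$ for all $i\in J$.
\end{lem}
\begin{proof}
By \eqref{zk}, $D_i$ kills $z_j$ for $j\ne i$. By induction it suffices to show that $D_i(z_i)=0$. In the first three cases we assume that $\mu_m>0$ for some $m\ne i$.

\emph{Case 1: $\mu+\al_i$ is dominant.} Suppose it is not exceptional. If $z_i\ne0$ in $H_{\mu+\al_i}$, then $\mu+2\al_i$ is a weight, and Lemma \ref{two}(c) gives $D_i(z_i)=c_i(D)z_i=0$. Suppose it is exceptional. Then $\Lambda=l\Lambda_i$, because its $i$th coordinate is positive. As $D_i$ kills $z_j=z_i+(z_j-z_i)$ for $j\ne i$, it kills $z_i$ by Lemma \ref{center}(b).

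\emph{Case 2: $e=2$, $\mu_i=0$ and $l=1$.} Say $i=1$. The weight $\mu+\al_1$ is conjugate to $\mu+\delta$, so $D_1$ acts on $Z_{\mu+\al_1}$ by a scalar. It suffices to see that $z_0\ne0$ in $H_{\mu+\al_1}$. Otherwise $z_0\eps_1=0$ in $H_\mu$, and $z_0(z_0-z_1)=0$ by \eqref{bubble}. But $z_0(z_0-z_1)\eps_0$ is monic of degree two in $y_n$, which contradicts \eqref{free}.

\emph{Case 3: $\mu+\al_i$ is not dominant, and Case 2 does not apply.} Descend $D_i$ along the steps given by Lemma \ref{wt}(a) for $K=\{i\}$. We reach a class $D^+$ at a dominant weight $\mu^+$. Let $\al_k$ be the first root added. The first descent is the class $D''$ of Lemma \ref{two}(a), and part (b) of that lemma gives $D''(z_i-z_k)=0$.

The later steps involve neither $i$ nor $k$. At each step the identity is a summand of both $EF$ and $FE$. So \eqref{zk} shows that $D^+(z_i)=D^+(z_k)$, and that it suffices to prove $D^+(z_i)=0$. Some coordinate of $\mu^+$ equals $1$, so $l=1$ if $\mu^+$ is exceptional. By Lemma \ref{center}, the nonzero $z_j$ in $H_{\mu^+}$ are linearly independent eigenvectors of $D^+$. Hence $D^+(z_i)=0$.

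\emph{Case 4: $\mu_i$ is the only nonzero coordinate.} Let $k$ be a neighbour of $i$. We know that $D_k=0$. The weight $\mu+\al_i+\al_k$ has positive $i$th coordinate, so Lemma \ref{two}(a) gives $D''=0$ and $D_iF_k=0$. Finally, $1_{\mu+\al_i}$ is a summand of $F_kE_k1_{\mu+\al_i}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{HH}]
Choose $D$ as in Lemma \ref{normal}. By Lemma \ref{hom}(b), it multiplies $\psi_{n-1}e(\dots,j,i)$ by a scalar $t_{ji}$. The nil-Hecke relation lets us take $t_{ii}=0$.

Call a pair of distinct $i,j\in J$ an \emph{edge} if $\mu+\al_i+\al_j$ is a weight. For an edge, \eqref{free} shows that $\psi_{n-1}^2$ is nonzero on $e(\dots,j,i)$ or on $e(\dots,i,j)$. So $t_{ij}=-t_{ji}$. It remains to show that $t$ is a coboundary, i.e., that $t_{ji}=t_j-t_i$ on edges, for then $D=[\sum t_i\eps_i,\,\cdot\,]$. This is clear for $e=2$. Let $e\geqslant3$.

Call $\{i,j,k\}$ a \emph{face} if its three pairs are edges and $t_{ki}=t_{kj}+t_{ji}$. Assume that $\{i,j\}$ and $\{i,k\}$ are distinct edges, that $\mu+\al_i+\al_j+\al_k$ is a weight, and that $i$ has at most $\mu_i+1$ neighbours among $j,k$. We claim that $\{i,j,k\}$ is a face.

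The element $x=\psi_{n-2}e(\dots,k,j,i)\in H_{\mu+\al_i}$ is nonzero by Lemma \ref{psi}. Up to sign, $\psi_{n-1}\psi_{n-2}^2\psi_{n-1}x$ is $x$ multiplied by a monic polynomial in $y_n$ of degree $\leqslant\mu_i+1$. It is nonzero by \eqref{free}. So both sides of
$$\psi_{n-2}\psi_{n-1}\psi_{n-2}e(\dots,k,j,i)=\psi_{n-1}\psi_{n-2}\psi_{n-1}e(\dots,k,j,i)$$
are nonzero, and applying $D$ proves the claim. In particular:

\smallskip
$(*)$ If $\{i,j\}$ is an edge, $i,j$ are not neighbours, $k\ne i,j$, and $\mu+\al_i+\al_j+\al_k$ is a weight, then $\{i,j,k\}$ is a face.
\smallskip

\noindent Indeed, this weight has positive $j$th coordinate, so $\{i,k\}$ is an edge.

Let $i,j\in J$ be distinct and not neighbours. Call the arc $A=\{i+1,\dots,j-1\}$ \emph{good} if $A\subset J$ and either $\mu$ vanishes on $A$, or $\mu_m>0$ for some $m\notin A\cup\{i,j\}$. Subarcs of good arcs are good. If $i,j$ are in the same component, one of the two arcs between them is good.

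Suppose that $\{i,j\}$ is an edge and $A$ is good. If $\mu_{j-1}=0$, then $(*)$ applies with $k=j-1$. Otherwise $\mu+\al_i+\al_A+\al_j$ is a weight by Lemma \ref{wt}(a). If $|A|>1$, it pairs positively with $\al_{A\setminus\{i+1\}}$, which we subtract. So $(*)$ applies with $k=i+1$. By induction on $|A|$, the consecutive pairs from $i$ to $j$ are edges and
\begin{equation}\label{sum}
t_{ij}=t_{i,i+1}+\dots+t_{j-1,j}.
\end{equation}
Thus $t$ is a coboundary on each component, unless all $e$ pairs of neighbours are edges. In that case we must check that $\sum_{i\in I}t_{i,i+1}=0$.

For $e=3$, apply the claim with $\mu_i\geqslant1$. For $e\geqslant4$, choose $m$ with $\mu_m>0$, and with $\mu_{m+1}=0$ if $\mu$ has a zero coordinate. Then $\mu+\al_{m-1}+\al_m+\al_{m+1}$ is a weight: either it is a reflection of $\mu+\al_{m-1}+\al_m$, or Lemma \ref{wt}(a) applies. Its $m$th coordinate is positive, so $\{m-1,m+1\}$ is an edge and $\{m-1,m,m+1\}$ is a face. The other arc between $m+1$ and $m-1$ is good, and \eqref{sum} shows that the sum is zero.

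We may now assume that $t=0$ on each component. The weights $\Lambda-\bd'$ with $\bd'$ supported on $J$ are those of an outer tensor product, with one factor for each component. So any two vertices in different components form an edge, and $(*)$ applies to each triangle of edges not contained in one component. Hence $t_{ij}$ depends only on the components of $i$ and $j$, and it is a cocycle on the set of components. So it is a coboundary.
\end{proof}

\subsection{Identification of gradings}\label{s:grad}
\begin{lem}\label{multi}
There is a conjugate $\mu'$ of $\mu$ such that $S_{\mu'}$ is graded Morita equivalent to $S_\mu$ and has a $\Z^r$-grading defined over $\Z$. Twice the total degree is the quiver Schur degree, up to shifts of projective modules. The center is $\N^r$-graded, and is nonzero in the degree of each basis vector.
\end{lem}
\begin{proof}
Recall from \cite{SW} that $S_\mu$ is the quotient, by an ideal generated by idempotents, of a convolution algebra $\bigoplus H^G_*(X\times_EX')$. Here $X,X'$ run over finitely many smooth varieties over a space $E$ of framed quiver representations, and the homology is even and torsion free. Give $H^G_{2k}(X\times_EX')$ the degree $\dim X-k$. For $r\leqslant1$ this proves the lemma, with $\mu'=\mu$.

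Let $r\geqslant2$, let $\mu^+$ be the dominant conjugate of $\mu$, and let $J$ be the support of $\Lambda-\mu^+$. Put $J'=I\setminus\{m\}$ if $\mu^+$ is exceptional, and $J'=J$ otherwise. Write $\mu=v\mu'$, where $\mu'\in W_{J'}\mu^+$ and $v$ is shortest in $vW_{J'}$. No inversion $\beta$ of $v$ is supported on $J'$, so $\mu'+\beta$ is never a weight. By (F3), each reflection in a reduced expression of $v$ gives a graded Morita equivalence.

If $\mu^+$ is not exceptional, then $\Lambda-\mu'$ has support $J$. All of $G,E,X,X'$ are products over the components of $J$, and we use the degree above in each factor. The algebra $H_{\mu'}$ is Morita equivalent to a tensor product of $r$ algebras, each having nonzero center in degree two by (F3) and Lemma \ref{center}.

If $\mu^+$ is exceptional, then $\mu'=\mu^+$, the group $G$ is a torus, and the $X$ are linear subspaces of $E$. Each $H^G_*(X\cap X')$ is free of rank one over $\Z[z_i:i\in I]$. The structure constants are products of the weights $\pm z_m$ and $\pm(z_i-z_{i+1})$ of $E$. We give the former the degree $(1,0)$ and the latter the degree $(0,1)$. The generator gets the degree of the Euler class of $X/(X\cap X')$.
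\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Lemma \ref{multi} gives an action of $\mathbb G_m^r$ on $B=B_\mu$ which fixes the $1_\lambda$ and is faithful on the center. Let $k$ be the number of simple modules. Since $B$ is connected, conjugation by the units $\sum u_\lambda1_\lambda$ gives a torus of dimension $k-1$. The product of the two embeds as a torus $T_0\subset\operatorname{Aut}(B)$ of dimension $r+k-1$.

Let $T\supset T_0$ be a torus. It fixes the $1_\lambda$ and preserves the quiver Schur grading. So $\operatorname{Lie}T$ consists of diagonalizable derivations of degree zero. Suppose that one of them is inner, say $[x,\,\cdot\,]$. Then $x$ commutes with the $1_\lambda$, so $x=\sum u_\lambda1_\lambda+x'$ with $x'$ nilpotent. Diagonalizability forces $[x',\,\cdot\,]=0$. By Theorem \ref{HH}, $\dim T\leqslant k-1+r$. Hence $T_0$ is a maximal torus.

A $\Z$-grading of $B$ is a cocharacter of $\operatorname{Aut}(B)$, so it is conjugate to a cocharacter of $T_0$. These are the gradings in the theorem.
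\end{proof}

\subsection{Koszulity}\label{s:Kos}
\begin{proof}[Proof of Theorem \ref{B}]
Condition (d) implies (c) by \cite{ADL}, and it implies (b) by (F1). Clearly (c) implies (a), and (b) implies (a) by graded BGG reciprocity, as in \cite{Ma}. Under (e), the graded decomposition numbers are those of characteristic zero, so the quiver Schur grading of $B_\mu$ is positive \cite{SW,Ma}.

(a)$\Rightarrow$(e). Let $p>0$, and let $O$ be the ring of Witt vectors of $\bk$. Take $\mu'$ as in Lemma \ref{multi}. Lifting homogeneous idempotents gives a $\Z^r$-graded $O$-form of $B_{\mu'}$. By Theorem \ref{A}, the given positive grading is isomorphic to one that lifts to this form. The lift is nonnegative, with degree zero part $\bigoplus O1_\lambda$. So the $1_\lambda$ remain primitive over the fraction field, which is (e) for $\mu'$. Then the quiver Schur grading of $B_{\mu'}$ is positive, and so is that of $B_\mu$ up to shifts. The same lifting argument gives (e) for $\mu$.

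(e)$\Rightarrow$(d). Suppose that $p>0$ and that a component of an $l$-partition in the block has $e$-weight $w\geqslant p$ and $e$-core $\kappa$. By (W3) in the appendix, the level one block of this component satisfies (e). But by the tensor product theorem \cite{Do}, its simple module of highest weight $\kappa+(ew)$ is smaller than in characteristic zero, because the $w$th symmetric power of the natural $GL_N$-module is reducible for large $N$. This contradiction shows that Theorem \ref{P} applies.

As $P(\xi)$ is filtered by Weyl modules with nonnegative shifts, we get $\Ext^m(\Delta(\lambda),P(\xi))_{-g}=0$ for $g>m$. In the minimal projective resolution $P^\bullet$ of $\Delta(\lambda)$, choose a summand $P(\xi)\langle g\rangle\subset P^m$ with $(g-m,m)$ lexicographically maximal. Then $P^{m+1}$ is generated in degrees $\leqslant g$. By minimality and positivity, the projection $P^m\to P(\xi)\langle g\rangle$ is a cocycle and not a coboundary. Hence $g\leqslant m$, and the resolution is linear.

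Finally, write an admissible grading in the form of Theorem \ref{A}. Its center has the same graded dimension as that of $H_\mu$. By (F4) and Lemma \ref{multi}, this forces first that all entries of $a$ are $\geqslant2$, and then that they equal $2$. Both this grading and the quiver Schur grading have symmetric graded Cartan matrices. Since $B_\mu$ is connected, their functions $f$ differ by a constant.
\end{proof}

\appendix
\section{Extensions of Weyl modules}\label{app}
For complexes $X,Y$ of graded modules, put
$$\td(X,Y)=\inf\{m+g:\ \Ext^m(X,Y)_g\ne0\}.$$
This is unchanged if $X$ or $Y$ is shifted by some $\langle k\rangle[k]$. We call such a shift a \emph{twist}. Let $w$ be the largest $e$-weight of a component of an $l$-partition in the block $\mu$. It depends only on the Weyl group orbit of $\mu$.

\begin{thm}\label{P}
If $p=0$ or $p>w$, then $\td(\Delta(\lambda),\Delta(\xi))\geqslant0$ for all $\lambda,\xi$ in the block $\mu$.
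\end{thm}

\subsection{Weyl modules}
Contents are charged and increase along rows. A box is \emph{below} another if it lies in a later component, or in the same component with smaller content. On the abacus, adding a box of content $x$ moves a bead from position $x-1$ to position $x$. We need three more known facts.

(W1) The modules $F_i\Delta(\lambda)$ and $E_i\Delta(\lambda)$ have Weyl filtrations given by the $q$-Fock space. Adding a box $b$ contributes a shift equal to the number of addable $i$-boxes below $b$ minus the number of removable ones. See \cite{SW}, \cite[Lem.~5.3]{W2}.

(W2) A \emph{move} removes a rim hook and attaches a rim hook of the same length and foot residue higher up. By the Jantzen sum formula \cite{JM}, $S_\mu$ is quasi-hereditary for the order generated by moves. We use this order. Thus $\Ext^*(\Delta(\lambda),\Delta(\xi))\ne0$ implies $\lambda\leqslant\xi$. These groups can be computed in the subquotient category of any convex set containing $\lambda$ and $\xi$.

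(W3) Let $\lambda,\xi$ be in the same block, with last components in the same block of level one. Then $[\Delta(\lambda):L(\xi)]_q$ and the bigraded space $\Ext^*(\Delta(\lambda),L(\xi))$ are the products of those for the first $l-1$ components and for the last component \cite[Main Theorem]{BS}.

The Weyl group acts on $l$-partitions by $e$-periodic permutations of the abacus positions. It takes a move to a move or its inverse, and preserves the difference of the contents of the two feet. So these differences are bounded on the orbit of $\mu$. Choose $\vartheta_1\gg\dots\gg\vartheta_l$ with gaps exceeding this bound, and put
$$\bx(\lambda)=\sum_{a}\sum_{b\in\lambda^a}(\vartheta_a+\operatorname{content}(b))\,\al_{\operatorname{res}(b)}.$$
In each block of the orbit, a move increases $\bx$ by a positive multiple of its \emph{root}, the sum of the $\al_{\operatorname{res}(b)}$ over the rim hook. For $\lambda,\xi$ in one block,
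\begin{equation}\label{equiv}
\bx(s_i\lambda)-\bx(s_i\xi)=s_i(\bx(\lambda)-\bx(\xi)).
\end{equation}
Indeed, $s_i$ adds all addable $i$-boxes and removes all removable ones. So it replaces the length $n_x$ of each diagonal of residue $i$ by $n_{x-1}+n_{x+1}-n_x$, plus $1$ for a main diagonal.

\subsection{Plan of the proof}
\begin{itemize}
\item[Step 1.] We study the effect of the Rickard complexes on $\td$.
\item[Step 2.] Using a long translation, we reduce to two $l$-partitions with the same $e$-cores, all of Rouquier type.
\item[Step 3.] We construct functors which add a rim $e$-hook to such $l$-partitions.
\item[Step 4.] We use them to build linear resolutions.
\end{itemize}

\subsection{Step 1}
An \emph{$i$-family} is the set of all $l$-partitions with given boxes of residues $\ne i$. It is convex, as one sees from $\bx$. Its Weyl modules generate a triangulated subcategory stable under $E_i$ and $F_i$. Its subquotient category is a basic highest weight $\mathfrak{sl}_2$-categorification in the sense of Losev.

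We use two of his theorems on these categories. The terms of the minimal projective resolutions of the standard objects are given by a rule independent of the field \cite[\S6]{Lo}. The Rickard complex realizes Ringel duality \cite[\S7]{Lo}. Of the two Rickard equivalences, let $\Theta_i$ be the one that takes the costandard object of $\lambda$ in its family to a shift of $\Delta(s_i\lambda)$.

\begin{lem}\label{Rick}
The functors $\Theta_i$ can be normalized so that the following hold.

{\rm(a)} $\Theta_i^{\pm1}\Delta(\lambda)$ is an iterated extension of one twist of $\Delta(s_i\lambda)$ and of shifts of modules $\Delta(\xi)$ with $\bx(\xi)-\bx(s_i\lambda)\in\pm\mathbb R_{>0}\al_i$.

{\rm(b)} For each complex $X$,
$$\td(\Delta(\lambda),X)\geqslant\min_\xi\td(\Theta_i\Delta(\xi),X),\qquad\td(X,\Delta(\lambda))\geqslant\min_\xi\td(X,\Theta_i^{-1}\Delta(\xi)).$$
\end{lem}
\begin{proof}
Within a family, the $\Theta_i\Delta(\xi)$ and the $\Theta_i^{-1}\Delta(\xi)$ are, up to shifts, the two exceptional collections dual to the Weyl modules. This gives (a), except for the shift of the leading term.

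The terms of the Rickard complex are twists of functors $F_i^{(a)}E_i^{(b)}$. The module $\Delta(s_i\lambda)$ occurs in only one term, and once: all removable $i$-boxes must be removed, and all the others added. Let $k$ be the number of pairs consisting of a removable $i$-box of $\lambda$ below an addable one. In the Fock space these two operations have coefficients $q^{-k}$ and $q^k$. So the shift is a twist.

Next, a family is standard Koszul. In characteristic zero this follows from \cite[Thm.~C]{W2}. In characteristic $p$, lift the minimal resolution of a standard object to the Witt vectors. By Losev's rule it remains minimal over the fraction field, so it is linear. The rule also shows that the decomposition numbers of the family are those of characteristic zero. Hence $\td(\Delta(\lambda),\Delta(\xi))\geqslant0$ within a family.

Now $\Delta(\lambda)$ is an iterated extension of twists of objects $\Theta_i\Delta(s_i\xi)\langle-g\rangle[m]$, where $\xi$ is in its family and $\Ext^m(\Delta(\lambda),\Delta(\xi))_g\ne0$. Since $m+g\geqslant0$, the first inequality follows. The other dual collection gives the second.
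\end{proof}

\subsection{Step 2}
Choose a translation $\tau$ in the Weyl group acting on roots by $\tau(\beta)=\beta+\eta(\beta)\delta$, where $\eta$ is linear, $\eta(\delta)=0$ and $\eta(\al_i)>0$ for $i\ne0$. Note that $\eta$ vanishes on no real root.

Let $N$ be large. The root of a move in the block $\tau^{\pm N}\mu$ is a positive root of the form $\tau^{\pm N}\beta$, with $\beta$ in a fixed finite set. So $\eta\bx$ is weakly increasing on the block $\tau^N\mu$ and weakly decreasing on the block $\tau^{-N}\mu$. A move which preserves $\eta\bx$ has its root in $\N\delta$. It therefore preserves the \emph{multicore}, the tuple of the $e$-cores of the components.

\begin{lem}\label{far}
Theorem \ref{P} holds if $\td(\Delta(\lambda),\Delta(\xi))\geqslant0$ for all $\lambda,\xi$ in the block $\tau^N\mu$ with the same multicore.
\end{lem}
\begin{proof}
Repeating a reduced expression of $\tau^N$ twice gives a reduced expression of $v=\tau^{2N}$. Let $\Theta$ be the corresponding product of the $\Theta_i$. Apply the first inequality of Lemma \ref{Rick}(b) along one half and the second along the other. This reduces us to showing that $\td(\Theta\Delta(\lambda),\Delta(\xi))\geqslant0$ for $\lambda$ in the block $\tau^{-N}\mu$ and $\xi$ in the block $\tau^N\mu$. Assume that $\Ext^*(\Theta\Delta(\lambda),\Delta(\xi))\ne0$.

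The inversions of $v^{-1}$ have $\eta>0$, and those of $v$ have $\eta<0$. By Lemma \ref{Rick}(a) and \eqref{equiv}, the object $\Theta^{-1}\Delta(\xi)$ is built from modules $\Delta(\xi')$ with $\eta\bx(\xi')\geqslant\eta\bx(v^{-1}\xi)$. Some $\xi'$ is $\geqslant\lambda$, and then $\eta\bx(\xi')\leqslant\eta\bx(\lambda)$. Since $\eta$ is invariant under $v$, we get $\eta\bx(\xi)\leqslant\eta\bx(v\lambda)$.

Similarly, $\Theta\Delta(\lambda)$ is built from a twist of $\Delta(v\lambda)$ and from modules $\Delta(\lambda')$ with $\eta\bx(\lambda')>\eta\bx(v\lambda)$. No such $\lambda'$ is $\leqslant\xi$. Therefore
$$\td(\Theta\Delta(\lambda),\Delta(\xi))=\td(\Delta(v\lambda),\Delta(\xi)),$$
and $v\lambda\leqslant\xi$. Thus $\eta\bx(v\lambda)=\eta\bx(\xi)$, and the multicores agree.
\end{proof}

\subsection{Step 3}
Fix the multicore of an $l$-partition in the block $\tau^N\mu$. For $n\leqslant w$, let $\Gamma(n)$ be the set of $l$-partitions with this multicore and with total $e$-weight $n$. Those in the block $\tau^N\mu$ form one of these sets.

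We take $N$ large enough for the finitely many blocks containing such sets, including those obtained by deleting components. Then each move has $\eta\geqslant0$ on its root. Let $\bd(\lambda^a)$ be the sum of the $\al_{\operatorname{res}(b)}$ over $b\in\lambda^a$. The function $\sum_a(l-a)\eta(\bd(\lambda^a))$ depends only on the multicore. It increases weakly under a move, and strictly if the multicore changes. So $\Gamma(n)$ is convex. Let $\mathcal C(n)$ be its subquotient category.

For $N$ large, runner $j$ of each component has many more beads than runner $j-1$, for $1\leqslant j\leqslant e-1$. So the components lie in Rouquier blocks, and all addable boxes have residue $0$. A skew shape that can be added and contains each residue once thus has a single minimal box. It is therefore a hook, and adding it slides one bead along its runner.

Let $u_{j,a}$ be the operator on the Grothendieck group which sends $[\Delta(\lambda)]$ to the sum of the $[\Delta(\xi)]$ such that $\xi$ arises by sliding one bead on runner $j$ of component $a$. Put $u_{e,a}=0$. In level one, operators like the following are used in \cite{LM}.

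\begin{lem}\label{G}
For $0\leqslant j\leqslant e-1$ there is a functor $G_j$ which is left adjoint to an exact functor commuting with the duality, is exact on modules with a Weyl filtration and preserves them, and acts on the classes of the Weyl modules in $\Gamma(n)$, $n<w$, by
\begin{equation}\label{Pieri}
\sum_{a=1}^lq^{l-a}(u_{j,a}+q\,u_{j+1,a}).
\end{equation}
\end{lem}
\begin{proof}
For $j<e-1$, apply the functors $F_i$ in the order $0,1,\dots,j,e-1,\dots,j+1$. The last box ends either the leg or the arm of the hook. These two cases give runners $j$ and $j+1$.

We compute the shift by (W1). Each later component contributes $1$. Suppose that the bead slides from $x$ to $x+e$. In its own component, the contributions of all contents $\leqslant x$ telescope. Their sum is $1$ if position $x$ is empty when the end of the arm is added, and $0$ otherwise. Position $x$ is emptied by adding the end of the leg. This gives \eqref{Pieri}.

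For $j=e-1$ we use Webster's algebra and its cellular basis \cite{W2}. Let $\mathbf j$ be the loading of the row $(e)$ with residues $0,\dots,e-1$. Let $G_{e-1}$ be induction along the map which places $\mathbf j$ far to the right of a diagram. Its right adjoint $R$ is an idempotent truncation.

The module $M=R\Delta(\xi)$ has a basis indexed by pairs $(T,U)$, where $T$ is a tableau of some shape $\lambda\subset\xi$ and $U$ is a $\mathbf j$-tableau of shape $\xi/\lambda$. A tableau may be represented by any diagram without double crossings, so we first move the strands of $\xi/\lambda$ to the right. The basis vector is then $C_Tv_U$, where $C_T$ is the diagram of $T$ and $v_U$ lies in the weight space of the loading of $\lambda$.

This weight space is spanned by these $v_U$ and by basis vectors with larger shapes $\lambda$. By descending induction, the cell ideal of a coideal $\Omega$ maps $M$ onto the span of the $C_Tv_U$ with $\lambda\in\Omega$. The layer of $\lambda$ is a quotient of $\bigoplus_U\Delta(\lambda)\langle\deg v_U\rangle$ of the same dimension. So $M$ has a Weyl filtration. By duality and adjunction, $G_{e-1}$ is exact on modules with a Weyl filtration, and $G_{e-1}\Delta(\lambda)$ is filtered by the modules $\Delta(\xi)\langle\deg v_U\rangle$.

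Since $(e)$ is the largest partition of $e$, the row is the only hook with a $\mathbf j$-tableau, and this tableau is unique. Spreading out its strands adds the degree $1$ of the standard tableau of shape $(e)$, and gives the shift $l-a+1$ found for $G_{e-2}$. So $\deg v_U=l-a$.
\end{proof}

\subsection{Step 4}
\begin{lem}\label{lin}
If $p=0$ or $p>w$, then $\mathcal C(n)$ is positively graded and its standard objects have linear projective resolutions.
\end{lem}
\begin{proof}
We use induction on $l$. In this proof $P(\lambda)$ denotes the projective cover in $\mathcal C(n)$. Let $\Gamma_s$ be the stratum in which the last component has $e$-weight $s$. Going up in the order does not increase $s$.

In level one, a Rouquier block of weight less than $p$ has the decomposition numbers of characteristic zero \cite{JLM}. So by (W3) and induction, the graded decomposition numbers within a stratum lie in $\delta_{\lambda\xi}+q\N[q]$.

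\emph{Projective objects.} We show by induction on $n$ that $\mathcal C(n)$ is positively graded and that
\begin{equation}\label{GP}
G_jP(\lambda)=\bigoplus P(\xi),\quad\text{where $\Delta(\xi)$ runs over the terms of }u_{j,l}[\Delta(\lambda)].
\end{equation}
In the full module category, $G_j$ takes an indecomposable projective to a sum of projectives whose multiplicities are invariant under $q\mapsto q^{-1}$. The same holds for $\mathcal C(n)$, because $G_j$ preserves multicores. By induction and \eqref{Pieri}, the class of $G_jP(\lambda)$ has coefficients in $\N[q]$ and constant term $u_{j,l}[\Delta(\lambda)]$. So its summands are unshifted and are among those in \eqref{GP}. All of them occur, by positivity within a stratum. This also gives positivity for $P(\xi)$ with $\xi\notin\Gamma_0$. For $\xi\in\Gamma_0$, all standard factors of $P(\xi)$ lie in $\Gamma_0$.

\emph{Level one.} Let $\ell(\lambda)=\sum_jj\,n_j$, where $n_j$ is the weight of $\lambda$ on runner $j$. By \eqref{Pieri} and \eqref{GP}, $\Delta(\xi)$ occurs in $P(\lambda)$ only with the shift $\ell(\xi)-\ell(\lambda)$, which is positive if $\xi\ne\lambda$. So $\Delta(\xi)$ is projective if $\ell(\xi)$ is maximal, and standard objects with the same $\ell$ have no extensions.

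If $\ell(\xi)$ is not maximal, then $\Delta(\xi)$ occurs in some $u_{j,1}[\Delta(\lambda)]$ with $j<e-1$. It is then a summand of the cokernel of an injection $\bigoplus\Delta(\xi')\langle1\rangle\to G_j\Delta(\lambda)$ with $\ell(\xi')=\ell(\xi)+1$. By \eqref{GP}, $G_j$ preserves linear resolutions. Taking cones, we conclude by induction on $n$ and descending induction on $\ell$.

\emph{Higher level.} Let $l\geqslant2$. An object $M$ with a standard filtration has a layer $M_s$ for each stratum, and $M\mapsto M_s$ is exact. For $\lambda\in\Gamma_s$ put $\overline P(\lambda)=P(\lambda)_s$. These are the indecomposable projectives of the stratum, and each layer of a projective object is a sum of their shifts. By (W3), induction and the level one case, $\Delta(\lambda)$ has a linear resolution by objects $\overline P(\xi)$. So it suffices to prove:

\smallskip
$(**)$ For $\lambda\in\Gamma_s$, the object $\overline P(\lambda)$ has a projective resolution whose $m$th term is a sum of objects $P(\xi)\langle m\rangle$ with $\xi\in\Gamma_{s-m}$.
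\smallskip

This is clear for $s=0$. Assume it for $s$ and all $n$. Let $\lambda\in\Gamma_s$ and $M=G_j\overline P(\lambda)$. By \eqref{GP}, $M$ has a resolution $M^\bullet$ as in $(**)$, with $s+1$ in place of $s$. By \eqref{Pieri} there is an exact sequence
$$0\to M_s\to M\to M_{s+1}\to0.$$
Here $M_{s+1}=M^0_{s+1}$ is the sum of the $\overline P(\xi)$ with $\xi$ as in \eqref{GP}. Every $\xi\in\Gamma_{s+1}$ arises in this way for some $\lambda$ and $j$.

Taking layers in $M^\bullet$ gives an exact sequence $0\to M^1_s\to M^0_s\to M_s\to0$. By (W3), the class of $\overline P(\lambda)$ is the product of the classes of projectives of levels $l-1$ and $1$. The part of \eqref{Pieri} with $a<l$ is $q$ times the operator of level $l-1$. By \eqref{GP} in level $l-1$, the class of $M_s$ is therefore a sum of classes $[\overline P(\xi)\langle1\rangle]$.

So both $M^1_s$ and $M^0_s$ are projectives of the stratum generated in degree $1$. An injection between such objects splits. Hence $M_s$ is a sum of objects $\overline P(\xi)\langle1\rangle$ with $\xi\in\Gamma_s$. The cone of the resolutions of $M_s$ and $M$ gives $(**)$ for $s+1$.
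\end{proof}

\begin{proof}[Proof of Theorem \ref{P}]
Let $\lambda,\xi\in\Gamma(n)$. By Lemma \ref{lin}, $\Delta(\lambda)$ has a linear resolution in $\mathcal C(n)$, and $\Delta(\xi)$ lies in nonnegative degrees there. So $\td(\Delta(\lambda),\Delta(\xi))\geqslant0$, and Lemma \ref{far} applies.
\end{proof}

\end{document}
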